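\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\conj}{\operatorname{conj}}
\newcommand{\cv}{\operatorname{cv}}
\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Tc}{\mathcal{T}}

\title[An elementary proof of quantitative spectral rigidity]{An elementary proof of quantitative spectral rigidity for manifolds and Outer Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cantrell recently proved that a set of closed geodesics on a closed negatively curved manifold determines the marked length spectrum as soon as its density is not $O(T^{-1/2})$. He also showed that the same threshold holds, and is sharp, for Outer Space.

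We obtain both rigidity theorems from one counting argument, in which geodesic segments are cut and reassembled. It uses coarse hyperbolic geometry and needs no symbolic coding, thermodynamic formalism or limit theorem.
\end{abstract}

\maketitle

\section{Introduction}
Consider a closed Riemannian manifold $(M,\gfr)$ of negative sectional curvature, and let $\conj(G)$ be the set of conjugacy classes of $G=\pi_1(M)$. The marked length spectrum $\ell_\gfr$ records the length $\ell_\gfr[g]$ of the closed geodesic in each class $[g]$. Burns and Katok \cite{BK} conjectured that this function determines $\gfr$ up to isometry, and for surfaces this is a theorem of Otal \cite{Otal} and Croke \cite{Croke}.

One can also ask how much of $\ell_\gfr$ is needed to recover the rest. A set $E\subset\conj(G)$ is \emph{spectrally rigid} if, for negatively curved metrics $\gfr_1,\gfr_2$ on $M$, the equality $\ell_{\gfr_1}=\ell_{\gfr_2}$ on $E$ forces equality on $\conj(G)$. Such sets can arise from subgroups \cite{CR} and can be arbitrarily sparse \cite{Csparse}. Here we are concerned with sets that are rigid because of their size, as measured by the density
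\[
E_\gfr(T)=\frac{\#\{[g]\in E:\ell_\gfr[g]<T\}}{\#\{[g]\in\conj(G):\ell_\gfr[g]<T\}}.
\]
Sawyer \cite{Sawyer} proved rigidity on surfaces for sets whose complement grows subexponentially. Dilsavor and Marshall Reber \cite{DMR} used a central limit theorem to treat sets of positive upper density. Cantrell \cite{C} then showed that the density may be allowed to decay.

\begin{theorem}[Cantrell]\label{thm.manifolds}
Let $(M,\gfr)$ be a smooth closed Riemannian manifold of negative curvature and let $G=\pi_1(M)$. Every $E\subset\conj(G)$ with
\[
\limsup_{T\to\infty}\sqrt T\,E_\gfr(T)=\infty
\]
is spectrally rigid. Moreover, if two negatively curved metrics $\gfr_1,\gfr_2$ on $M$ have different marked length spectra, then $\ell_{\gfr_1}-\ell_{\gfr_2}$ is unbounded on $E$.
\end{theorem}

There is a parallel statement for the free group $F_N$. A point of the unprojectivised Outer Space $\cv_N$ is a free, minimal, discrete isometric action of $F_N$ on an $\mathbb R$-tree $\Tc$, and it is determined by its translation lengths $\|g\|_\Tc$ \cite{CM}. We call $E\subset\conj(F_N)$ spectrally rigid for $\cv_N$ if the lengths of the classes in $E$ already determine $\Tc$. For a finite generating set $S$, the density $E_S(T)$ is defined as above with the stable word length $\ell_S$ in place of $\ell_\gfr$.

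\begin{theorem}[Cantrell]\label{thm.outer}
Let $N\ge2$ and let $S$ be any finite generating set of $F_N$. Every $E\subset\conj(F_N)$ with $\limsup_{T\to\infty}\sqrt T\,E_S(T)=\infty$ is spectrally rigid for $\cv_N$. When $S$ is a free basis, there is a set $Q$ which is not spectrally rigid and satisfies
\[
0<\limsup_{T\to\infty}\sqrt T\,Q_S(T)<\infty.
\]
\end{theorem}

The proofs in \cite{C} split according to whether the difference of the two spectra has asymptotic mean zero. If it does not, they use large deviations derived from the regularity of Manhattan curves. If it does, they use a non-arithmeticity lemma and a local limit asymptotic \cite{Cmix} for manifolds, and a Berry--Esseen theorem \cite{Cstats} for Outer Space. Sharpness comes from a local limit theorem of Pollicott and Sharp \cite{PS}. These limit theorems rest on symbolic dynamics and transfer operators, which suggests the following question.

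\medskip
\textit{Can the exponent $1/2$ be obtained by counting alone?}
\medskip

We show that it can. Our argument makes no distinction according to the mean and applies to arbitrary geometric actions of a non-elementary hyperbolic group (Theorem \ref{thm.general}). In particular it also covers the $\mathrm{CAT}(-1)$ actions considered in \cite{C}.

The idea is to follow the difference of the two metrics along a geodesic of the reference metric and to regard it as the height of a path. We then borrow three classical constructions for random walks.
\begin{enumerate}
\item Two non-negative paths placed back to back can be recovered by locating the minimum. For a symmetric walk it follows that only a proportion $O(n^{-1/2})$ of the paths of length $n$ stay non-negative. This is the decomposition behind Sparre Andersen's theorem \cite{SA}; see also \cite{DDG}.
\item A path that returns to zero becomes non-negative if it is cut at its minimum and the first piece is run backwards after the second. This bijection is due to Nelson \cite[Chapter III, Problem 7]{Feller}.
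\item A closed path becomes non-negative when it is restarted at its minimum, as in Vervaat's transformation \cite{Vervaat}. We use this to pass from group elements to conjugacy classes. As in \cite{C}, rotating a class gains a factor of $n$.
\end{enumerate}
In a hyperbolic group the increments of our paths are not independent, and each cut costs a bounded error in height and a bounded factor in counting. This does no harm, since each construction makes only boundedly many cuts. The one difficulty is that the errors can hide the place where two pieces were joined. We solve it by inserting a fixed rising path there (Lemma \ref{lem.marker}).

\begin{remark}
The method gives orders of magnitude. It does not give the exact asymptotic found in \cite{C} for the set $Q$, or the exponential decay found there when the mean is non-zero. Neither is needed for the two theorems.
\end{remark}

\subsection*{Organisation of the paper}
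Section \ref{sec.prelim} lists the geometric facts that we quote and defines path systems. Section \ref{sec.outer} contains the counting argument and the proof of Theorem \ref{thm.outer}. Theorem \ref{thm.manifolds} is deduced in Section \ref{sec.manifolds}.

\section{Preliminaries}\label{sec.prelim}
We write $A\ll B$ for $A=O(B)$. Implied constants may depend on the actions or path system under discussion and on the constants in the hypotheses. They never depend on the variable group elements and paths, or on $i,j,k,m,n,T$.

\subsection{Coarse geometry}
Let $G$ be a non-elementary hyperbolic group. By a \emph{geometric action} we mean a proper, cocompact, isometric action on a proper geodesic hyperbolic space. Fix geometric actions of $G$ on three spaces $X,X_1,X_2$, each with a base point $o$. Put
\[
|g|=d_X(o,go),\qquad \ell[g]=\lim_{n\to\infty}|g^n|/n,
\]
define $|g|_1,|g|_2$ and $\ell_1,\ell_2$ in the same way using $X_1,X_2$, and set
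\[
F(g)=|g|_1-|g|_2.
\]
We write $g\sim g'$ if $|g^{-1}g'|=O(1)$. By properness there are $O(1)$ such elements $g'$ for each $g$. Note that $F(g^{-1})=F(g)$, and that $F(g')=F(g)+O(1)$ when $g\sim g'$. We use the following standard facts, which hold for every geometric action.

\begin{enumerate}
\item[(G1)] If $|uv|=|u|+|v|+O(1)$, then $uo$ lies within $O(1)$ of every geodesic from $o$ to $uvo$, and the same estimate for $|uv|$ holds in any other geometric action. In particular $F(uv)=F(u)+F(v)+O(1)$. This follows from thinness of triangles and the Morse lemma \cite[Chapter III.H.1]{BH}.

\item[(G2)] For all $u,v\in G$ there is $b\in G$ with $|b|=O(1)$ and $|ubv|=|u|+|v|+O(1)$. For word metrics this is \cite[Lemma 2.4]{Gouezel}, and (G1) transfers it to other actions.

\item[(G3)] We have $|g^2|-|g|-O(1)\le\ell[g]\le|g|$ for all $g$ \cite[Theorem 1.1]{OR}. Every conjugacy class contains an element $g$ with $|g|=\ell[g]+O(1)$, by \cite[Chapter 10, Proposition 6.4]{CDP} and cocompactness.

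\item[(G4)] If $h>0$ is the exponential growth rate of the orbit $Go$, then for $T\ge1$
\[
\#\{g:|g|\le T\}\ll e^{hT}\quad\text{and}\quad\#\{[g]:\ell[g]<T\}\gg e^{hT}/T.
\]
These bounds are due to Coornaert \cite{Coornaert} and to Coornaert and Knieper \cite{CK} respectively.
\end{enumerate}

If $|g|=\ell[g]+O(1)$, then $|g^2|\ge2\ell[g]=2|g|+O(1)$. By (G1) we get $|g^2|_i=2|g|_i+O(1)$ for $i=1,2$, and so $|g|_i=\ell_i[g]+O(1)$ by (G3). Thus every conjugacy class has a representative $g$ with
\begin{equation}\label{eq.rep}
|g|=\ell[g]+O(1)\quad\text{and}\quad F(g)=\ell_1[g]-\ell_2[g]+O(1).
\end{equation}

\subsection{Path systems}
Let $\Omega_0,\Omega_1,\ldots$ be non-empty finite sets, which we treat as disjoint. Suppose that each $\omega\in\Omega_n$ carries real numbers $\omega(0)=0,\omega(1),\ldots,\omega(n)$. We call $\omega$ a \emph{path} of length $n$ and these numbers its \emph{heights}; different paths may have the same heights. Write $H(\omega)=\omega(n)$ for the final height, $\min\omega$ for the least height and $\Pb_n$ for the uniform probability measure on $\Omega_n$.

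\begin{definition}
The sequence $\Omega=(\Omega_n)$ is a \emph{path system} with constant $K\ge1$ if for all $k,m\ge0$ there are a \emph{cutting} map $\Omega_{k+m}\to\Omega_k\times\Omega_m$ and a \emph{gluing} map $*:\Omega_k\times\Omega_m\to\Omega_{k+m}$, both at most $K$-to-one, such that
\begin{equation}\label{eq.concat}
|\omega(i)-\alpha(i)|\le K\ \ (0\le i\le k),\qquad
|\omega(k+j)-H(\alpha)-\beta(j)|\le K\ \ (0\le j\le m)
\end{equation}
whenever $\omega$ is cut into $(\alpha,\beta)$ or $\omega=\alpha*\beta$. The system is \emph{reversible} if, after enlarging $K$ if necessary, each $\Omega_n$ has an involution $\omega\mapsto\bar\omega$ with
\begin{equation}\label{eq.rev}
|\bar\omega(i)-\omega(n-i)+H(\omega)|\le K\qquad(0\le i\le n).
\end{equation}
\end{definition}

The cutting and gluing maps show that
\begin{equation}\label{eq.mult}
K^{-1}\,\#\Omega_{k+m}\le\#\Omega_k\,\#\Omega_m\le K\,\#\Omega_{k+m}.
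\end{equation}
The \emph{difference system} of $\Omega$ consists of the sets $\Omega_n\times\Omega_n$, where $(x,y)$ has heights $x(i)-y(i)$. Cutting and gluing in each coordinate make it a path system.

\section{Spectrally rigid sets for Outer Space}\label{sec.outer}
In this section we prove a density bound for general geometric actions and apply it to trees. The first lemma says that a fixed path $\mu$ of large final height marks the place where two paths were joined.

\begin{lemma}\label{lem.marker}
Let $\Omega$ be a path system, let $C\ge0$ and let $\mu\in\Omega_r$ satisfy $H(\mu)>2C+5K$. Let $W\subset\bigcup_{k=0}^n\Omega_k\times\Omega_{n-k}$ be a set of pairs $(\alpha,\beta)$ with $\min\beta\ge-C$. Suppose that either
\begin{enumerate}[(a)]
\item $\min\alpha\ge H(\alpha)-C$ for all pairs in $W$; or
\item $|H(\alpha)-H(\beta)|\le C$ for all pairs in $W$.
\end{enumerate}
Then the map $W\to\Omega_{n+r}$, $(\alpha,\beta)\mapsto\alpha*(\mu*\beta)$, is at most $rK^2$-to-one.
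\end{lemma}

\begin{proof}
A path $\omega$ has at most $K^2$ preimages for each value of $k$. It therefore suffices to rule out two preimages $(\alpha,\beta)$ and $(\alpha',\beta')$ in which $\alpha$ has length $k$ and $\alpha'$ has length $k'\ge k+r$. In that situation the time $k'$ falls in the part of $\omega$ that comes from $\beta$, so \eqref{eq.concat} gives
\[
H(\alpha')\ge\omega(k')-K\ge H(\alpha)+H(\mu)-C-3K>H(\alpha)+C+2K.
\]
In case (a) this contradicts $H(\alpha')\le\alpha'(k)+C\le\omega(k)+C+K\le H(\alpha)+C+2K$. In case (b), both $2H(\alpha)$ and $2H(\alpha')$ lie within $C+2K$ of $H(\omega)-H(\mu)$. Hence $|H(\alpha')-H(\alpha)|\le C+2K$, which is again a contradiction.
\end{proof}

We now use the lemma twice to obtain the exponent $1/2$.

\begin{proposition}\label{prop.bridge}
Let $\Omega$ be a reversible path system on which $H$ is unbounded above. Then $\Pb_n(|H|\le C)\ll n^{-1/2}$ for every $C\ge0$.
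\end{proposition}

\begin{proof}
Since $H$ is unbounded above, for each constant in Lemma \ref{lem.marker} we can fix a suitable $\mu\in\Omega_r$, independently of $n$. Put $p_n(C)=\Pb_n(\min\omega\ge-C)$.

\medskip
\textit{Step 1: $p_n(C)\ll n^{-1/2}$ for every $C\ge0$.}
Cutting at time $k$ and using \eqref{eq.mult} shows that $p_n(C)\le K^2p_k(C+K)$ for $0\le k\le n$. Consider all pairs $\alpha,\beta$ of total length $n$ with $\min\alpha,\min\beta\ge-C-K$. By \eqref{eq.rev} we have $\min\bar\alpha\ge H(\bar\alpha)-C-3K$. Lemma \ref{lem.marker}(a), with constant $C+3K$, therefore applies to the pairs $(\bar\alpha,\beta)$ and shows that there are $O(\#\Omega_{n+r})$ of them. By \eqref{eq.mult},
\[
(n+1)\,p_n(C)^2\ll\sum_{k=0}^np_k(C+K)\,p_{n-k}(C+K)\ll\frac{\#\Omega_{n+r}}{\#\Omega_n}\ll1.
\]

\textit{Step 2: paths with $|H|\le C$.}
Given such a path $\omega\in\Omega_n$, put $a=-\min\omega$ and cut $\omega$ into $(\gamma,\eta)$ at the first time at which its minimum is attained. Then $|H(\gamma)+a|\le K$, so \eqref{eq.concat} and \eqref{eq.rev} give
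\[
\min\eta\ge-2K,\quad\min\bar\gamma\ge-3K,\quad|H(\eta)-a|\le C+2K,\quad|H(\bar\gamma)-a|\le2K.
\]
The pair $(\eta,\bar\gamma)$ records the time of the cut, so it comes from at most $K$ paths $\omega$. By Lemma \ref{lem.marker}(b), with constant $C+4K$, the map $\omega\mapsto\eta*(\mu*\bar\gamma)$ is $O(1)$-to-one. Every path in its image has minimum at least $-C'$, where $C'=7K-\min\mu$. Hence \eqref{eq.mult} and Step 1 give
\[
\Pb_n(|H|\le C)\ll p_{n+r}(C')\ll n^{-1/2}.\qedhere
\]
\end{proof}

The usual symmetrisation argument shows that reversibility is only needed for the difference system.

\begin{corollary}\label{cor.bridge}
Let $\Omega$ be a path system whose difference system is reversible and has $H$ unbounded above. Then in $\Omega$ we have $\Pb_n(|H|\le C)\ll n^{-1/2}$ for every $C\ge0$.
\end{corollary}

\begin{proof}
For $t\in\Z$ put $\pi_k(t)=\Pb_k(\lfloor H\rfloor=t)$. The sum $\sum_t\pi_k(t)^2$ is at most the proportion of pairs $(x,y)\in\Omega_k\times\Omega_k$ with $|H(x)-H(y)|\le1$, which is $O(k^{-1/2})$ by Proposition \ref{prop.bridge}. For $n\ge2$, cut at $k=\lfloor n/2\rfloor$ and apply the Cauchy--Schwarz inequality to get
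\[
\Pb_n(|H|\le C)\ll\sum_{|s|\le C+K+2}\ \sum_{t\in\Z}\pi_k(t)\,\pi_{n-k}(s-t)\ll k^{-1/4}(n-k)^{-1/4}\ll n^{-1/2}.\qedhere
\]
\end{proof}

We next build a path system from the three actions of $G$. Choose $R$ such that every point of $X$ lies within $R$ of the orbit $Go$. For each $g\in G$ fix a geodesic from $o$ to $go$ and define $g_0,g_1,\ldots\in G$ as follows. Let $g_0$ be the identity. For $0<i<|g|$, choose $g_i$ so that $g_io$ is within $R$ of the point at distance $i$ along the geodesic. For all remaining $i$ put $g_i=g$. From now on
\[
\Omega_n=\{g\in G:n-R\le|g|\le n+R\},\qquad g(i)=F(g_i)\quad(0\le i\le n).
\]
Note that $g_i\in\Omega_i$ whenever $|g|\ge i-R$, so these finite sets are non-empty.

Suppose that $|g|=n+O(1)$ and $0\le i\le n$. Then $w=g_i$ satisfies
\begin{equation}\label{eq.between}
|w|\le i+O(1)\quad\text{and}\quad|w^{-1}g|\le n-i+O(1).
\end{equation}
Conversely, for any $w$ satisfying \eqref{eq.between}, the triangle inequality turns both bounds into equalities up to $O(1)$, and then (G1) gives $w\sim g_i$. In particular $g_n\sim g$, so $H=F+O(1)$ on $\Omega_n$.

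\begin{lemma}\label{lem.geom}
The following statements hold.
\begin{enumerate}
\item If $|w|=n+O(1)$, then $w\sim g$ for some $g\in\Omega_n$.
\item Suppose that $g\sim ubv$, where $|b|=O(1)$ and $|u|,|v|,|g|$ are within $O(1)$ of $k,m,k+m$ respectively. Then $g_k\sim u$ and, for $0\le i\le k$ and $0\le j\le m$,
\[
F(g_i)=F(u_i)+O(1),\qquad F(g_{k+j})=F(u)+F(v_j)+O(1).
\]
\item $\Omega$ is a path system, and its difference system is reversible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Applying (G2) to $w$ and a fixed, sufficiently long element gives $w'\sim w$ with $|w'|\ge n$. Take $g=w'_n$.

(2) The elements $u_i$ and $ubv_j$ satisfy \eqref{eq.between} for $g$ at the times $i$ and $k+j$ respectively. Hence $g_i\sim u_i$ and $g_{k+j}\sim ubv_j$. In particular $g_k\sim u$ and $|ubv_j|=|ub|+|v_j|+O(1)$, so the formulae follow from (G1).

(3) We cut $g\in\Omega_{k+m}$ into $(g_k,v)$, where $v\in\Omega_m$ is chosen by (1) with $v\sim g_k^{-1}g$. Since $g\sim g_kv$, this map is $O(1)$-to-one. We glue as in \cite[Lemma 2.5]{Gouezel}: given $u\in\Omega_k$ and $v\in\Omega_m$, take $b$ from (G2) and use (1) to choose $g=u*v\in\Omega_{k+m}$ with $g\sim ubv$. Given $g$, there are $O(1)$ possibilities for $u\sim g_k$, for $b$, and then for $v\sim(ub)^{-1}g$. In both cases \eqref{eq.concat} follows from (2).

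Finally, for $g\in\Omega_n$ the element $g^{-1}g_{n-i}$ satisfies \eqref{eq.between} for $g^{-1}\in\Omega_n$ at time $i$. By the symmetry of $F$ and (G1),
\[
F\big((g^{-1})_i\big)=F(g_{n-i}^{-1}g)+O(1)=H(g)-g(n-i)+O(1).
\]
Therefore the involution $(x,y)\mapsto(y^{-1},x^{-1})$ of the difference system satisfies \eqref{eq.rev}.
\end{proof}

We can now prove the general form of the rigidity theorem.

\begin{theorem}\label{thm.general}
Let a non-elementary hyperbolic group $G$ act geometrically on $X,X_1,X_2$, with stable length functions $\ell,\ell_1,\ell_2$. If $\ell_1\ne\ell_2$, then for every $D\ge0$
\[
\frac{\#\{[g]\in\conj(G):\ell[g]<T,\ |\ell_1[g]-\ell_2[g]|\le D\}}{\#\{[g]\in\conj(G):\ell[g]<T\}}=O\left(\frac1{\sqrt T}\right)
\]
as $T\to\infty$.
\end{theorem}

\begin{proof}
Let $Z_n$ be the set of classes with $n\le\ell[g]<n+1$ and $|\ell_1[g]-\ell_2[g]|\le D$. Each $Z_n$ is finite by \eqref{eq.rep}. In view of (G4), we may assume that infinitely many of these sets are non-empty.

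\medskip
\textit{Step 1: restarting at the minimum.}
We claim that for some $C$, independent of $n$, the set
\[
Y_n=\{x\in\Omega_n:\min x\ge-C,\ |H(x)|\le C\}
\]
satisfies $\#Z_n\ll\#Y_n$. By \eqref{eq.rep}, a class in $Z_n$ has a representative $g$ with $|g|=n+O(1)$ and $F(g)=O(1)$. Choose $k\in\{0,\ldots,n\}$ minimising $F(g_k)$, and write $g=uv$ with $u=g_k$. By (G1) and Lemma \ref{lem.geom}(2),
\[
F(u)+F(v)=O(1),\qquad F(v_j)\ge-O(1),\qquad F(u_i)\ge F(u)-O(1)
\]
for $0\le j\le n-k$ and $0\le i\le k$. As $vu$ is conjugate to $g$, we have $n\le\ell[g]\le|vu|\le n+O(1)$, so there is $x\in\Omega_n$ with $x\sim vu$. By Lemma \ref{lem.geom}(2), the heights of $x$ are, up to $O(1)$, the numbers $F(v_j)$ followed by the numbers $F(v)+F(u_i)$. Thus $x\in Y_n$ for a suitable $C$. Since $x$ determines $vu$, and hence $[g]$, up to $O(1)$ choices, the claim follows.

\medskip
\textit{Step 2: $H$ is unbounded above.}
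Exchanging $X_1$ and $X_2$ at the outset if necessary, we have $\ell_1[a]>\ell_2[a]$ for some $a\in G$. Then $F(a^j)\to\infty$, and $|a^j|\to\infty$ in steps of size at most $|a|$. By Lemma \ref{lem.geom}(1), every $\Omega_n$ contains an element $y\sim a^j$, where $j\to\infty$ with $n$. Hence $\max_{\Omega_n}H\to\infty$. By Step 1, infinitely many $\Omega_n$ also contain a path with $|H|\le C$. So $H$ is unbounded above both on $\Omega$ and on its difference system, and Corollary \ref{cor.bridge} applies to $\Omega$.

\medskip
\textit{Step 3: rotating.}
For $x\in Y_n$ and any $k\in\{0,\ldots,n\}$, cut $x$ at time $k$ into $(\beta,\alpha)$. The map $(x,k)\mapsto(\alpha,\beta)$ is at most $K$-to-one. By \eqref{eq.concat} we have $\min\beta\ge-C-K$ and $|H(\alpha)+H(\beta)|\le C+K$, and also
\[
\min\alpha\ge-C-K-H(\beta)\ge H(\alpha)-2C-2K.
\]
Fix $\mu\in\Omega_r$ as in Lemma \ref{lem.marker} for the constant $2C+2K$. By case (a) of that lemma, the map $(x,k)\mapsto\alpha*(\mu*\beta)$ is $O(1)$-to-one. The paths in its image satisfy $|H|\le C+3K+H(\mu)$. Corollary \ref{cor.bridge} and (G4) now give, for $n\ge1$,
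\[
(n+1)\,\#Z_n\ll(n+1)\,\#Y_n\ll n^{-1/2}\,\#\Omega_{n+r}\ll n^{-1/2}e^{hn}.
\]
Since $h>0$, it follows that $\sum_{n<T}\#Z_n\ll T^{-3/2}e^{hT}$. Dividing by the lower bound in (G4) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.outer}]
Let $X$ be the Cayley graph of $(F_N,S)$, so that $\ell=\ell_S$. Each $\Tc\in\cv_N$ is the universal cover of a finite metric graph, so $F_N$ acts on it geometrically. Its stable length function is $\|\cdot\|_\Tc$, since each non-trivial $g$ translates an axis by $\|g\|_\Tc$. If two distinct points of $\cv_N$ have the same lengths on $E$, then Theorem \ref{thm.general} with $D=0$ gives $E_S(T)=O(T^{-1/2})$. This proves the first statement. It also gives the upper bound for the non-rigid set $Q$ in the next proposition, which supplies the lower bound.
\end{proof}

We use the same example as \cite{C}. Let $S=\{a_1,\ldots,a_N\}$ be a free basis. Let $\Tc_1$ be its Cayley tree with all edges of length $2$, and obtain $\Tc_2$ by giving the $a_1$-edges length $1$ and the $a_2$-edges length $3$.

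\begin{proposition}
The set $Q=\{[g]:\|g\|_{\Tc_1}=\|g\|_{\Tc_2}\}$ satisfies $Q_S(2n+5)\gg n^{-1/2}$.
\end{proposition}

\begin{proof}
For a word $w$, let $f(w)$ be the number of letters $a_1^{\pm1}$ minus the number of letters $a_2^{\pm1}$. A cyclically reduced word $w$ represents a class in $Q$ exactly when $f(w)=0$. Put $q=2N-1$ and let $x=s_1\cdots s_n$ be a uniformly random reduced word. The values of $f$ on the $2N$ letters sum to zero, and $f(s^{-1})=f(s)$, so
\[
\mathbb E\big(f(s_{i+1})\mid s_1,\ldots,s_i\big)=-f(s_i)/q.
\]
Hence $|\mathbb E(f(s_i)f(s_j))|\le3^{-|i-j|}$ and $\mathbb E(f(x)^2)\le2n$. By Chebyshev's inequality, with probability at least $1/2$ the value $f(x)$ is one of the at most $5\sqrt n$ integers in $[-2\sqrt n,2\sqrt n]$. By Cauchy--Schwarz, at least $q^{2n}/(20\sqrt n)$ pairs $(x,y)$ of reduced words of length $n$ have $f(x)=f(y)$.

For such a pair, let $y'$ be $y$ with $a_1$ and $a_2$ exchanged. Choose words $c,c'$ of the form $a_1^{\pm1}a_2^{\pm1}$, with signs that make $w=xcy'c'$ cyclically reduced. Then $f(w)=0$, and $w$ determines $(x,y)$. A conjugacy class contains at most $2n+4$ such words, so $Q$ contains $\gg q^{2n}n^{-3/2}$ classes of length $2n+4$.

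On the other hand, a class of length $m\ge1$ contains $m$ distinct cyclically reduced words unless it is one of $O(q^{m/2})$ proper powers. There are therefore $O(q^m/m)$ classes of length $m$, and $O(q^{2n}/n)$ classes of length less than $2n+5$. The proposition follows.
\end{proof}

\section{Spectrally rigid sets for negatively curved manifolds}\label{sec.manifolds}
Since the reference action in Theorem \ref{thm.general} is arbitrary, manifolds require no further counting.

\begin{proof}[Proof of Theorem \ref{thm.manifolds}]
Let $\gfr_1,\gfr_2$ be negatively curved metrics on $M$ with $\ell_{\gfr_1}\ne\ell_{\gfr_2}$. Let $X,X_1,X_2$ be the universal cover of $M$ with the lifts of $\gfr,\gfr_1,\gfr_2$. As $M$ is compact, the curvatures are bounded above by a negative constant, so these are proper geodesic hyperbolic spaces. The group $G$ is non-elementary and acts geometrically on each of them. A non-trivial element translates along a lift of its closed geodesic, so the stable length functions are $\ell_\gfr,\ell_{\gfr_1},\ell_{\gfr_2}$.

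If $|\ell_{\gfr_1}-\ell_{\gfr_2}|\le D$ on $E$ for some $D$, then Theorem \ref{thm.general} gives $E_\gfr(T)=O(T^{-1/2})$, contrary to the hypothesis. Thus $\ell_{\gfr_1}-\ell_{\gfr_2}$ is unbounded on $E$. In particular it does not vanish identically on $E$, and so $E$ is spectrally rigid.
\end{proof}

\end{document}
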